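\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Distribution and growth of damage in a self-organized critical rice pile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the damage caused by one extra grain in the Oslo model. For a pile of $L$ sites we prove that the stationary damage exceeds $r\sigma(r)$ with probability $1/\sigma(r)$, up to factors $L^{o(1)}$, where $\sigma(r)$ measures height fluctuations over $r$ sites. The mean damage is therefore $L^{1+o(1)}$. No scaling assumption is needed for this. If the avalanche dimension $D$ exists and exceeds $2$, as simulations indicate, the damage has tail exponent $1-1/\chi$ with $\chi=D-1$, and its ensemble average grows linearly in time until it saturates. This corrects the growth law $t^{1/\chi}$ proposed earlier.
\end{abstract}

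\maketitle

A slowly fed pile of long rice grains relaxes through avalanches of all sizes \cite{Frette}, and is a standard example of self-organized criticality \cite{BTW}. Since one grain can set the whole pile moving, it is natural to ask how different two piles become if they start one grain apart. The usual measure is the damage, the summed difference of their heights.

This question has been studied in the Oslo model \cite{Oslo}, which is equivalent to an elastic line pulled through a random medium \cite{PB,Pruessner}. Gleiser reported that the average damage grows as a power of time \cite{Gleiser}. Stapleton, Dingler and Christensen used the Abelian property to explain why the damage is statistically time invariant once avalanches have reached the perturbation \cite{SDC}. From simulations and scaling arguments they concluded that it is scale free, that its mean is $L^\alpha$ with $\alpha=1$, and that the ensemble average first grows as $t^{1/\chi}$. Here $\chi=D-1$ and $D$ is the avalanche dimension. The operator algebra of the model is known exactly \cite{Dhar}, and $D=9/4$ is supported by large simulations \cite{GDM} and a hydrodynamic argument \cite{SW}. To our knowledge, none of the scaling laws for the damage has been proved. Rigorous work has gone further for activated random walk \cite{HJJ,JJM}. There, Johnson, Junge and Meisel bound from below the probability that an avalanche reaches a given distance, and conjecture that its exponent equals that of the density fluctuations.

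In this letter we find the distribution of the damage in the Oslo model, up to factors $L^{o(1)}$, and deduce that $\alpha=1$. The main step is the Oslo counterpart of the relation conjectured in Ref.~\cite{JJM}. We then show that, if $D$ exists and exceeds $2$, the ensemble average grows linearly in time, so that $t^{1/\chi}$ is not the asymptotic law.

{\em The model:}
The sites $x=1,\ldots,L$ have heights $h(x)$ and slopes $z(x)=h(x)-h(x+1)$, with $h(L+1)=0$. A site whose slope exceeds its threshold passes one grain to the right and draws a new threshold, $1$ or $2$ with equal probability. In each time step a grain is added at $x=1$ and the pile relaxes completely.

At $t=0$ we copy a stationary pile and put an extra grain on site $i$ of the copy. As in Ref.~\cite{SDC}, that site is frozen until it receives a grain from the left, and both piles use the same sequence of thresholds at each site. The damage is
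\begin{equation}
H(t)=\sum_{x=1}^L|h^o(x,t)-h^c(x,t)|.
\end{equation}
Statements about $H$ include an average over $i$, uniform on $1,\ldots,L$, unless $i$ is specified.

Let $\xi(x,k)$, for all integers $x,k$, be independent thresholds, with $\xi(x,k)$ in force after $k$ topplings of $x$. An integer {\em profile} $u$ records the number of topplings $u(x)$ and the number of added grains $u(0)$. With $u(L+1)=u(L)$, the slope is the discrete Laplacian $\Delta u$. We also allow an integer {\em force} $\kappa(x)$ of extra slope units. The profile is stable at $x$ if
\begin{equation}
z(x)=\Delta u(x)+\kappa(x)\le\xi(x,u(x)).
\end{equation}

Let $T_n$ be the largest value of $\sum_{x=1}^nz(x)$ over integer sequences $u(0),\ldots,u(n+1)$ that start from $u(0)=u(1)=0$ and are stable at $1,\ldots,n$ with $\kappa=0$. Continuing one optimal sequence by another shows that $\av{T_n}$ is superadditive, as in the layer percolation of Ref.~\cite{HJJ}. Hence $\rho=\lim\av{T_n}/n$ exists and $\av{T_n}\le\rho n$. Define
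\begin{equation}
\sigma(\ell)=\min\Bigl\{y\ge1:\max_{n\le\ell}\av{e^{(T_n-\rho n)/y}}\le e\Bigr\}
\end{equation}
and $W(\ell)=\ell\sigma(\ell)$. The function $\sigma$ is nondecreasing, with $\sigma(1)=1$. We shall see that $\rho$ is the mean slope, $\sigma(\ell)$ the height fluctuation over $\ell$ sites, and $W(\ell)$ the number of topplings per site in an avalanche of length $\ell$.

{\em Results:}
Let $L$ be large, $\lambda=\ln L$ and $K=\exp\sqrt{\lambda\ln\lambda}$, so that $K=L^{o(1)}$. We write $a\lesssim b$ if $a\le K^Cb$, and $a\approx b$ if also $b\lesssim a$. The letters $C,c$ denote positive constants. An event holds with high probability (whp) if it fails with probability at most $e^{-c\lambda^2}$.

{\bf Theorem 1.} {\em At every time, $H\lesssim W(L)$ whp and $P(H\ge W(r))\lesssim1/\sigma(r)$ for $1\le r\le L$. For $t>L(L+2)$ the law of $H$ does not depend on $t$, and
\begin{equation}
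P\bigl(H\ge W(r)\bigr)\approx\frac1{\sigma(r)},\qquad 1\le r\le L/K^C.\label{eq:main}
\end{equation}
Consequently $\av{H^k}\approx L\,W(L)^{k-1}$ for each fixed $k\ge1$. In particular $\av H=L^{1+o(1)}$.}

{\bf Theorem 2.} {\em Suppose that the avalanche size $s$ of the stationary pile satisfies $\av{s^2}=L^{D+1+o(1)}$ for some $D>2$, and put $\chi=D-1$. Then the stationary damage obeys $P(H\ge n)=n^{-(1-1/\chi)}L^{o(1)}$ for $1\le n\le L^{\chi-\epsilon}$, for any fixed $\epsilon>0$. Moreover, uniformly in $t\ge1$,}
\begin{equation}
\av H(t,L)-1=L^{1+o(1)}\min\bigl(1,\,t/L^\chi\bigr).\label{eq:growth}
\end{equation}

The hypothesis of Theorem 2 is the moment scaling measured in Ref.~\cite{GDM}. For $D=9/4$ the tail exponent is $1/5$.

{\em The Abelian structure:}
The minimum of two stable profiles is stable. There is thus a least stable profile $u[t,\kappa]$ with $u(0)=t$. Likewise, on any interval there is a least segment that has given end values and is stable in the interior. We call it {\em minimal}. It increases with the end values and the force, its restrictions are minimal, and it lies below every stable segment with ends at least as high. It has $0\le z\le2$, since otherwise it could be lowered at one site.

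Toppling an unstable site never carries $u$ past a stable profile above it. Relaxation from $f$ therefore ends in the least stable profile above $f$. This is the no-passing rule, or least action principle \cite{Middleton,FLP}. For $t\ge L(L+1)$ we have $u[t,0]\ge0$, so $u[t,0]$ is the state of an initially empty pile.

Shifting the thresholds in each column does not change their law. Hence, if $\psi$ is an integer function with $\psi(0)=t'$ and $-\Delta\psi=\kappa'$, the family $u[t+t',\kappa+\kappa']-\psi$, indexed by $(t,\kappa)$, has the same law as the family $u[t,\kappa]$. We call this the {\em shift symmetry}. It applies to segments too, and it shows that $u[t,0]$ describes the stationary pile for every $t$.

A {\em kick} at $j$ adds one unit of slope there and causes the avalanche $v=u[t,\kappa+\delta_j]-u[t,\kappa]$. Its support is empty or an interval containing $j$, because minimal segments with equal ends coincide. Its {\em reach} $R$ is the largest distance from $j$ in the support, or $0$ if there is none. The shift symmetry gives the identities of Ref.~\cite{Dhar90},
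\begin{equation}
\av{v(x)}=\min(x,j),\qquad\av{u[t,\kappa]-u[0,\kappa]}=t.\label{eq:green}
\end{equation}

Unless stated otherwise, lengths are at most $L^2$ and are rounded to integers, profiles are bounded by a fixed power of $L$, and forces come from a fixed list of at most $L^C$. By a union bound, whp statements then hold for all intervals, end values and forces at once. Their exceptions are negligible in all averages.

{\em Height fluctuations:}
The {\em excess} on an interval $I$ is $e(I)=\sum_{x\in I}(z(x)-\rho)$. Let $\Gamma\ge0$ be the largest excess of any stable segment on any subinterval of a given window of at most $\ell$ sites. Summing over the two starting values of the segment,
\begin{equation}
P(\Gamma\ge y)\le L^Ce^{-y/\sigma(\ell)}.\label{eq:gamma}
\end{equation}
For $\kappa=0$, the {\em bulge} of a segment on $[x-\ell,x+\ell]$ is
\begin{eqnarray}
B&=&u(x)-\tfrac12[u(x-\ell)+u(x+\ell)]+\tfrac12\rho\ell^2\nonumber\\
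&=&-\tfrac12\sum_{k=0}^{\ell-1}e([x-k,x+k]).\label{eq:bulge}
\end{eqnarray}
Let $X(a,b)$ be the bulge of the minimal segment with ends $a,b$, and $X_\ell=X(0,0)$. Integer tilts preserve the law, and the segment is monotone in $b$. So $X(a,b)$ lies stochastically between $X_\ell-\ell$ and $X_\ell+\ell$.

{\bf Lemma 1.} {\em Whp, every interval $I$ in the interior of a minimal segment has
\begin{equation}
|e(I)|\le\lambda^6\sigma(|I|).\label{eq:reg}
\end{equation}
Moreover, for $m\ge1$,}
\begin{equation}
\sigma(m\ell)\le\lambda^7\sqrt m\,\sigma(\ell).\label{eq:sqrt}
\end{equation}

{\em Proof.} By the shift symmetry take $\kappa=0$. The upper bound on $e(I)$ follows from Eq.~(\ref{eq:gamma}). Put $w=\lambda^2\ell\sigma(2\ell)$, so that $P(X_\ell\le-dw)\le e^{-d\lambda^2}$ for $d\ge1$. We claim that $P(X_\ell\le Aw)\ge\epsilon$ for some constants $A,\epsilon>0$.

Here we let $N\to\infty$ at fixed $\ell$ and $L$. Label a stable sequence on $[0,N\ell]$ by $k_j=\lfloor(u(j\ell)-\rho j^2\ell^2/2)/w\rfloor$, and set $d_j=k_{j-1}-2k_j+k_{j+1}$. If three successive labels are realized, the minimal segment with the lowest ends they allow has bulge at most $(1-d_j/2)w$. This has probability at most $p(d_j)$, where $p(d)=P(X_\ell\le(2-d/2)w)$. Windows with $j$ of equal parity are independent, so a list of labels is realized with probability at most $\prod_jp(d_j)^{1/2}$.

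If the claim failed for large $A$ and small $\epsilon$, then $\sum_dp(d)^{1/2}e^d<1/10$. The optimal sequence for $T_{N\ell}$ has $O(N)$ possible values of $k_1$. It would have $\sum_jd_j\ge-N$ with probability $O(N(e/10)^N)$, and otherwise $T_{N\ell}\le\rho N\ell-Nw/\ell+O(1)$. This contradicts the definition of $\rho$.

Subtract from a minimal segment the parabola of curvature $\rho$ through its ends. If $\Gamma\le\lambda^2\sigma(2\ell)$, the remainder is concave up to an error $Cw$. If also the bulge is at most $Aw+\ell$, the remainder is at most $C'w$ in size. Now raise both ends $a,b$ by $k\lceil3C'w\rceil$, for $0\le k\le\lambda^2$. For each $k$, a stable segment within $C'w$ of its parabola exists with probability at least $\epsilon/2$, and these events are independent. Any such segment lies above the original minimal one, so $X(a,b)\le C\lambda^2w$ whp.

Let $I$ have $n$ sites, with $n$ more interior sites on each side. Use Eq.~(\ref{eq:bulge}) with $\ell=n$, centered on $I$. At least half of the terms are at most $e(I)+2\Gamma$, and the rest are at most $\Gamma$. Hence $e(I)\ge-C\lambda^4\sigma(2n)$. Any interval splits into $O(1)$ single sites and $O(\lambda)$ such pieces, each at most half its length. This proves Eq.~(\ref{eq:reg}).

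For Eq.~(\ref{eq:sqrt}), cut $1,\ldots,n$, where $n\le m\ell$, into at most $2m$ blocks of at most $\ell$ sites, and reveal the thresholds block by block. Put $Q=\lambda^6\sigma(\ell)$. Let $u$ be optimal when the block $[a,b]$ has thresholds $\omega$. Replace $\omega$ by any $\omega'$ for which Eq.~(\ref{eq:reg}) holds in the block, and set $A=\lceil\Gamma(\omega)+Q\rceil+1$. Keep $u$ for $x\le a$, lower it by $A(b-a)+2A(x-b)$ for $x\ge b$, and join the two parts by the minimal segment.

Consider the increments $u(x+1)-u(x)-\rho x$. Their mean over $a\le x<b$ was at most $\Gamma$ above the increment at $a-1$, and at most $\Gamma$ below the one at $b$. This mean has dropped by $A$, and the new increments in this range are within $Q$ of it. Hence $z\le1$ at $a$ and at $b$. The new sequence is stable if the thresholds beyond $b$ are shifted with it, which preserves their law.

The conditional mean of $T_n$ is therefore at most $2A$ larger for $\omega$ than for $\omega'$. So each martingale increment is at most $C(\Gamma+Q)$, at least $-CQ$ whp, and at most $n$ in size. By Eq.~(\ref{eq:gamma}), its conditional exponential moment is at most $e^{C\theta^2Q^2}$ for $0<\theta\le c/Q$. Take $\theta=c/(Q\sqrt m)$ and use $\av{T_n}\le\rho n$. $\Box$

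We often use the following consequence. On an interval of length $O(r)$, consider minimal segments whose ends vary by at most $Y$ and whose forces differ by $O(\sigma(r))$ units. Whp they all lie in a fixed band of vertical width $Y+\lambda^CW(r)$.

{\em Thickness of avalanches:}
Call a length $n$ {\em thick} if every interval of $n$ sites contains a fixed set of $\lesssim1$ sites with the following property. Whp, whenever $f$ is minimal, $g$ is stable and $g>f$ throughout the interval, $g-f\gtrsim W(n)$ at one of these sites. By Eq.~(\ref{eq:sqrt}), thickness extends from $n$ to all lengths up to $K^Cn$.

{\bf Lemma 2.} {\em For each $a>0$ there is a $b$ such that, if $\sigma(\ell)\ge K^b$ and
\begin{equation}
P\bigl(|X_\ell|\ge W(\ell)/K^a\bigr)\ge K^{-a},\label{eq:rough}
\end{equation}
then $K^b\ell$ is thick, with constants depending only on $a$.}

{\em Proof.} Put $y=W(\ell)/K^a$, $\eta=K^{-a}$ and $w=\eta y/50$. For large $b$ we have $w>2\ell$. Let $M$ be an even integer close to $K^{4a+1}$, and $\delta=1/(16M)$. We first show that
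\begin{equation}
P(X_\ell\ge w)\ge\delta.\label{eq:up}
\end{equation}
Suppose not, so that $P(X_\ell\le-y)\ge\eta/2$. We choose integers $u_j$ at the sites $j\ell$, $|j|\le M$, from left to right, starting with two zeros. Choosing $u_{j+1}$ fixes the bulge $B_j$ at $j\ell$. Call the choice feasible if $B_j\ge X(u_{j-1},u_{j+1})$ in that window. By default we take $B_j\in[2w,2w+1]$. For even $j$ we instead take $B_j\in[-y/2-1,-y/2]$ when this is feasible, which has conditional probability at least $\eta/2$.

A default choice is infeasible with probability at most $2\delta$. The factor $2$ covers the two outcomes of the overlapping window $j-1$ when $j$ is odd. So all choices are feasible with probability at least $3/4$. The pointwise minimum of the minimal segments of the windows is then stable, and is at most $u_j$ at $j\ell$.

The minimal segment with ends $u_{\pm M}$ thus has bulge at most $\sum_j(M-|j|)B_j$. This sum is at most $-3wM^2$ plus a martingale of variance $O(M^3y^2)$. It is therefore below $-wM^2$ with probability at least $3/4$. But by Lemma 1 the bulge is whp above $-\lambda^CM^{3/2}W(\ell)$. This contradiction proves Eq.~(\ref{eq:up}).

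Now let $f$ be minimal on $[0,N\ell]$, with $N=K^b-1$, and let $B_j$ be its bulges at the sites $j\ell$. By Lemma 1,
\[
|B_j|\le\lambda^CW(\ell),\qquad\Bigl|\sum_jB_j\Bigr|\le\lambda^C\sqrt N\,W(\ell).
\]
For large $b$ the second bound is below $Nw/8$. Hence at least $N/K^{2a+1}$ disjoint windows have $B_j\le w/4$.

The event that a given $f$ is minimal depends only on thresholds at or below $f$. Condition on $f$ and resample those thresholds. This gives independent thresholds in which every stable $g>f$ is still stable. If $g-f\le w/4$ at the center of one of the above windows, the new minimal segment with the ends of $f$ has bulge at most $w/2$. By Eq.~(\ref{eq:up}) this has probability at most $1-\delta$, independently in each window. For large $b$, whp it fails in some window. $\Box$

Thickness gives two counting bounds for minimal segments in a band of width $Y$. Suppose that $n$ is thick. On $n$ sites, a strictly increasing chain of such segments has $\lesssim1+Y/W(n)$ members, since each consecutive pair uses up a gap $\gtrsim W(n)$ at one of $\lesssim1$ sites. We call this the {\em chain bound}.

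On $[x-n,x+n]$, the segments take $\lesssim(1+Y/W(n))^2$ values at $x$. Indeed, if $f(x)<g(x)$ then $f<g$ on the whole left half or the whole right half. Otherwise $g\le f$ at a point on each side of $x$, and so at $x$. Choose one segment for each value, and label it by the lengths of the longest chains ending at it on the two halves. The labels are distinct. This is the Erd\H{o}s--Szekeres argument used for geodesics in Ref.~\cite{BHS}.

Next put $q$ units of slope at the center of a block $[i-r,i+r]$, and call $q$ the {\em level}. A {\em cell} is a square of side $\lceil W(r)\rceil$ in the plane of the two end values. The level $q$ is a {\em wall} of the cell if, for some ends in it, the minimal segments at levels $q$ and $q+1$ differ next to an end of the block. Suppose that a longer minimal profile has its values at $i\pm r$ in the cell. If $q$ is not a wall, the next kick changes only the interior of the block, since pasting in the new segment leaves the profile stable.

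{\bf Lemma 3.} {\em If $r/4$ is thick, a given level is a wall of a given cell with probability $\lesssim1/\sigma(r)$.}

{\em Proof.} Over $2\lceil\sigma(r)\rceil$ consecutive levels, the segments of the cell lie in a band of width $\lesssim W(r)$. So their pair of values at $i\pm r/2$ has $\lesssim1$ possibilities. At a wall, the kick must also reach a neighbor of an end of $[i-r/2,i+r/2]$ when this pair is held fixed. It then raises the inner segment throughout one of its halves. By the chain bound this happens $\lesssim1$ times for each pair. Thus whp $\lesssim1$ of these levels are walls. A shift by $r-|x-i|$ shows that the probability of a wall depends only on the parity of $q$. $\Box$

Call a length $n$ {\em large} if $\sigma(n)\ge K^{C_0}$, where $C_0$ is a constant that we increase finitely many times.

{\bf Lemma 4.} {\em Every large length $n\le L$ is thick.}

{\em Proof.} By Lemma 2 and Eq.~(\ref{eq:sqrt}), it suffices to prove Eq.~(\ref{eq:rough}), with one fixed $a$, for all large $\ell\le L$. We first prove it at a scale where $\sigma$ is growing, like the record scales of Ref.~\cite{BSS}, and then transfer it upward.

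Given a large $\ell_*\le L$, let $r$ be the first of $\ell_*,\ell_*/K,\ldots$ with $\sigma(r/K)\le\sigma(r)/\lambda^3$. Since $\lambda^{\lambda/\ln K}=K$, such an $r$ exists and $\sigma(r)\ge\sigma(\ell_*)/K^4$. Put $\ell_1=\lfloor r/2K\rfloor$, $\theta=1/\sigma(r)$ and $y=\ell_1\sigma(r)/K^2$. We claim that
\begin{equation}
P(X_{\ell_1}\le-y)>K^{-10}.\label{eq:sag}
\end{equation}
There is an $n$ with $2\ell_1<n\le r$ and $\av{e^{\theta(T_n-\rho n)}}=e$. Let $\Gamma_j$ be the value of $\Gamma$ in the open window of radius $\ell_1$ about $j\ell_1$, for $1\le j\le n/\ell_1\le3K$. Put $\Gamma_0=\lambda^2\sigma(2\ell_1)$ and $\Xi=\sum_j(\Gamma_j-\Gamma_0)^+$. By Eq.~(\ref{eq:gamma}) and the independence of alternate windows, $\av{e^{\Xi/4\sigma(2\ell_1)}}\le2$.

Along the optimal sequence, $T_n-\rho n$ is the sum of the terms $-2B_j/\ell_1\le\Gamma_j$ and of two end terms, each at most one of the $\Gamma_j$. If $N$ of the bulges are at most $-4y$, then
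\[
T_n-\rho n\le24\sigma(r)/K+(N+2)\Gamma_0+2\Xi.
\]
If $\Xi>K\sigma(r)$, then $N\Gamma_0\le\Xi$. If $\Xi\le K\sigma(r)$ and $T_n\ge\rho n$, the sequence stays within $2Kr\sigma(r)$ of a fixed parabola. Round its values down to a grid of spacing $\lfloor y\rfloor$. Each window then has $O(K^8)$ possible pairs of ends. So $N\le N'$, the number of windows in which one of these pairs has $X\le-3y$.

If Eq.~(\ref{eq:sag}) failed, we would have $\av{e^{N'}}\le2$. In all cases
\[
\theta(T_n-\rho n)\le o(1)+\theta\Gamma_0N'+3\theta\Xi.
\]
Since $\theta\Gamma_0\le1/\lambda$, H\"older's inequality would give $\av{e^{\theta(T_n-\rho n)}}\le1+o(1)$, a contradiction. Hence Eq.~(\ref{eq:rough}) holds at $\ell_1$ with $a=10$, and $\sigma(\ell_1)\gtrsim\sigma(\ell_*)$.

Now let $\ell$ be large. Let $b$ be given by Lemma 2 for $a=10$, and apply the above with $\ell_*=\ell/K^{b+1}$. Lemma 3 then applies at $r'=4K^b\ell_1\le4\ell/K$, and $\sigma(r')\gtrsim\sigma(\ell)$.

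Take the minimal segment on $[-\ell,\ell]$ with ends $0$, and $N\ge cK$ adjacent blocks of radius $r'$ in $[-\ell/2,0]$. Fix a partition into cells. By Lemma 1, whp the list of cells occupied by the segment belongs to a fixed set of at most $L^CK^{CN}$ lists. Call a cell bad if it has a wall among the levels $0,\ldots,J-1$, where $J=\sigma(r')/K^{C_1}\ge20$. Cells of different blocks are bad independently, each with probability $\lesssim K^{-C_1}$. For large $C_1$, whp none of the lists is half bad. So some fixed block has a good cell with probability at least $1/3$.

Add $J$ units of slope at the center of that block, and let $X'$ be the new midpoint value plus $\rho\ell^2/2$. Then $X'=X_\ell$ with probability at least $1/3$. On the other hand, the shift symmetry trades this force for a rise of the left end by at least $J\ell/2$. So $X'$ is stochastically at least $X_\ell+J\ell/4-\ell$. The two facts force $P(|X_\ell|\ge J\ell/10)\ge1/10$. As $J\gtrsim\sigma(\ell)$, this is Eq.~(\ref{eq:rough}). $\Box$

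{\em The reach of an avalanche:}
Thickness and Eq.~(\ref{eq:green}) give $P(R\ge r)\lesssim i/W(r)$ for a kick at $i$ and large $r$. In the bulk this overestimates by a factor $L/r$, which we now remove.

{\bf Lemma 5.} {\em For a kick at $i$, with $d=\min(i,L-i)$,
\begin{equation}
P(R\ge r)\lesssim\frac1{\sigma(r)}+\frac i{W(\max(r,d))}.\label{eq:reach}
\end{equation}
If $2\le r<d$, then whp any $S=\lceil4\lambda^6\sigma(2r)\rceil$ successive kicks at $i$ include one with $R\ge r-1$ and one with $\max v\gtrsim W(r)$.}

{\em Proof.} For Eq.~(\ref{eq:reach}) we may assume that $r$ is large and $2r\le d$. Apply $L$ successive kicks, giving profiles $u_0\le\cdots\le u_L$. Let $f\le g$ be two of them, at most $\sigma(r)$ levels apart, and put $y=g(i)-f(i)$. By Lemma 1, $g-f$ is within $\lambda^CW(r)$ of an affine function on $[i-2r,i+2r]$. It is nonnegative at both ends, so for $|x-i|\le r$,
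\begin{equation}
|g(x)-f(x)-y|\le y/2+\lambda^CW(r).\label{eq:affine}
\end{equation}

Divide the levels into stretches of length $J=\sigma(r)/K^{C_2}$. During a stretch, the minimal segments of a cell whp stay in a fixed band of width $\lambda^CW(r)$. They are then also least among the stable segments in that band. Up to a negligible event, the thresholds in the band thus decide whether the cell has a wall in the stretch. For disjoint bands these events are independent, and by Lemma 3 each has probability $\lesssim K^{-C_2}$. For large $C_2$, a union bound gives the following. Whp there are no $\lambda^2$ cells with disjoint bands, within $K^3$ cells of one another, that all have a wall in the same stretch.

Let $Y_r=\lambda^{C+1}W(r)$, with $C$ as in Eq.~(\ref{eq:affine}) and the band width. Let $m(r)$ be the largest number of values $u_q(i)$ that are pairwise more than $Y_r$ apart. Cut the levels into at most $m(Kr)+L/J+1$ runs, each lying in one stretch and raising $u(i)$ by at most $2Y_{Kr}$. Within a run, $u(i)$ cannot rise by $Y_r$ without meeting a wall of the current cell, for otherwise the ends of the block stay fixed. Choose such a wall between each two consecutive separated values, and keep every second one. By Eq.~(\ref{eq:affine}), their cells have disjoint bands and lie within $K^3$ cells of one another. Therefore
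\[
m(r)\le3\lambda^2\bigl[m(Kr)+L/J+1\bigr].
\]
Iterate until the scale $r'$ exceeds $d/2$. This takes at most $1+\lambda/\ln K$ steps, so the factors $3\lambda^2$ multiply to $\lesssim1$. By Eq.~(\ref{eq:green}), $\av{m(r')}\le1+Li/W(d/2)$. Hence
\[
\av{m(r)}\lesssim L/\sigma(r)+Li/W(d).
\]
Finally, cut the levels into at most $m(r)+L/\sigma(r)+1$ runs, each at most $\sigma(r)$ long and raising $u(i)$ by at most $2Y_r$. By Eq.~(\ref{eq:affine}) and the chain bound, each run has $\lesssim1$ kicks with $R\ge r$. All $L$ kicks have the same law, which proves Eq.~(\ref{eq:reach}).

For the converse we use conservation, as in Ref.~\cite{JJM}. If all $S$ kicks had $R<r-1$, the excess on $(i-r,i+r)$ would rise by $S$, against Lemma 1. If $r$ is large, the kick with $R\ge r-1$ has $\max v\gtrsim W(r)$ by Lemma 4. If not, then $W(r)\lesssim r$. The sum $V$ of the $S$ avalanches obeys $V(i)-[V(i-r)+V(i+r)]/2\ge rS/4$ by Lemma 1, so one of them has $v(i)\ge r/4$. $\Box$

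Averaged over $i$, the last term of Eq.~(\ref{eq:reach}) is $\lesssim1/\sigma(r)$. A kick at a random site therefore has $P(R\ge r)\approx1/\sigma(r)$ for $r\le L/4$.

{\em The stationary damage:}
We now prove Theorem 1. Let $g$ be the profile of the copy at time $t$. Its force is $\delta_i-\delta_{i-1}$, with $\delta_0=0$. For $\phi=g-u[t,0]$,
\[
H=\sum_{x=1}^L|\phi(x-1)-\phi(x)+\delta_i(x)|.
\]
So $H$ is within $1$ of the total variation of $\phi$, and $H\ge\max|\phi|-1$.

Until the original topples at $i-1$, we have $\phi=0$ and $H=1$. Once the copy has toppled at $i-1$, its profile is the least stable one above $u[0,0]$. At all times $g$ is stable for the force $-\delta_{i-1}$, and by least action
\begin{equation}
u[t,-\delta_{i-1}]\le g\le u[t,\delta_i].\label{eq:sandwich}
\end{equation}
It follows that $g=u[t,\delta_i-\delta_{i-1}]$ whenever
\begin{equation}
u[t,-\delta_{i-1}]\ge u[0,0],\quad\hbox{strictly at }i-1.\label{eq:free}
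\end{equation}
Since $0\le z\le2$, this holds for all $t>L(L+2)$. The damage is then exactly stationary, in agreement with Ref.~\cite{SDC}.

The two bounds in Eq.~(\ref{eq:sandwich}) each differ from $u[t,0]$ by one kick. Let $\bar R$ be $2$ plus the larger of their reaches, so that $\phi$ vanishes outside $[i-\bar R,i+\bar R]$. Apply Eq.~(\ref{eq:gamma}) to $g$ and Lemma 1 to $u[t,0]$. They show that the increments of $\phi$ can rise by only $\lesssim\sigma(\bar R)$ across this interval. The increment is zero at its right end, or at $L$, so every negative increment has size $\lesssim\sigma(\bar R)$. Lemma 1 for the kick at $i$ also gives $\phi(L)\lesssim W(\bar R)$. The total variation is $\phi(L)$ plus twice the total decrease. Hence, whp,
\begin{equation}
H\lesssim W(\bar R).\label{eq:HR}
\end{equation}

For the lower bound, the kicks at $i-1$ and $i$ must not cancel. Call a site {\em slack} if its slope is below its threshold, so that a kick there does nothing. A sequence with no slack sites is fixed by its two starting values, and its slopes are independent with mean $3/2$. Such a sequence is not always optimal for $T_3$. For example, if $\xi(1,0)=\xi(2,1)=\xi(3,4)=2$ and $\xi(2,2)=\xi(3,5)=1$, it has slopes $2,1,1$, while $1,2,2$ is stable. Hence $\rho>3/2$. By Hoeffding's inequality and Lemma 1, whp a minimal profile has a slack site among any $\nu=\lambda^{28}$ consecutive sites.

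Compare successive kicks between $j$ and the next slack site. Whp, if the kick at $j\le L-\nu-1$ has $\max v\ge Y$, then for some $i\in(j,j+\nu]$,
\begin{equation}
\max\bigl|u[t,\kappa+\delta_i]-u[t,\kappa+\delta_{i-1}]\bigr|\ge Y/\nu.\label{eq:dipole}
\end{equation}
By the shift symmetry, this difference has, for each fixed $i$, the stationary law of $\phi$. Sum over $j$ in the middle third of the pile and use Lemma 5. This gives $P(H+1\gtrsim W(r))\gtrsim1/\sigma(r)$ for $2\le r\le L/4$.

Equations (\ref{eq:reach}) and (\ref{eq:HR}) give the matching upper bound. Since $W(mr)\ge mW(r)$ and Eq.~(\ref{eq:sqrt}) holds, changing $r$ by a power of $K$ moves the hidden factors from the damage to the probability. This proves Eq.~(\ref{eq:main}) and the bounds at all times. Summing $W(r)^k/\sigma(r)=rW(r)^{k-1}$ over dyadic $r$ gives the moments. $\Box$

{\em The ensemble average:}
To prove Theorem 2 we first identify $\sigma$. An avalanche started at the wall has $\av s=L$ by Eq.~(\ref{eq:green}), and $s\lesssim LW(L)$ whp by Lemma 1. So $\av{s^2}\lesssim L^2W(L)$, and the hypothesis makes $L$ large. By thickness and Eq.~(\ref{eq:green}), the avalanche then reaches $L/2$ with probability $\lesssim1/W(L)$. On average it causes $L/2$ topplings beyond that point, so the Cauchy--Schwarz inequality gives $\av{s^2}\gtrsim L^2W(L)$. Thus
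\[
\sigma(\ell)=\ell^{\chi-1+o(1)},
\]
and $1<\chi\le3/2$ by Eq.~(\ref{eq:sqrt}). The tail exponent now follows from Eq.~(\ref{eq:main}). All lengths above some $\ell_0=L^{o(1)}$ are large. For Eq.~(\ref{eq:growth}) we may assume $t\le L(L+2)$, since later times are covered by Theorem 1.

Let $I_n$ indicate that the original topples at $n$ by time $t$. For large $n$, thickness and Eq.~(\ref{eq:green}) give $\av{I_n}\lesssim t/W(n)$. We need to know that this event does not make a kick much more effective.

{\bf Lemma 6.} {\em Let $n$ be large, $j\ge n$, $\tau\in\{0,t\}$ and $v=u[\tau,\kappa+\delta_j]-u[\tau,\kappa]$. For every $x$,}
\begin{equation}
\av{v(x)I_n}\lesssim j\,\frac t{W(n)}\,\frac{\sigma(L)}{\sigma(n)}.
\end{equation}

{\em Proof.} Put $T=\lceil W(n)\rceil$ and $S=\lceil\sigma(n)\rceil$. By Eq.~(\ref{eq:green}) we may assume $t\le T$. Consider the profiles $u[t',q\delta_j]$ with $0\le t'\le2T$ and $0\le q\le S$. By Lemma 1 their values at $n$ lie in a range of width $\lesssim n\sigma(L)$. Cut this range into $\lesssim\sigma(L)/\sigma(n)$ pieces of width $W(n)$. For each piece, the segments on $[0,n]$ lie in a band of width $\lesssim W(n)$, so they take $\lesssim1$ values at $n/2$.

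Suppose that, at some level $q$, the avalanche at time $t'$ reaches $n$. With the old value at $n/2$ held fixed, it must raise the minimal segment throughout $[0,n/2)$. For each such value this happens at $\lesssim1$ times $t'$, by the chain bound. So whp avalanches reach $n$ at only $\lesssim\sigma(L)/\sigma(n)$ different times, taking all levels together.

By the shift symmetry, $\av{v(x)I_n}$ is unchanged if all times are advanced by $t'$ and $q\delta_j$ is added to all forces. Average over $0\le t'<T$ and $0\le q<S$. Only $\lesssim t\sigma(L)/\sigma(n)$ values of $t'$ contribute. For each, the sum of $v(x)$ over $q$ telescopes and is at most $u[2T,\kappa+S\delta_j](x)-u[0,\kappa](x)$. This has mean at most $2T+Sj\le CSj$. Divide by $TS$. $\Box$

For the upper bound in Eq.~(\ref{eq:growth}), apply Lemma 4 at dyadic lengths on both sides of $i$. With Eq.~(\ref{eq:HR}), it shows that $H\le L^{o(1)}[1+\sum v(x)]$ whp. The sum runs over the two kicks in Eq.~(\ref{eq:sandwich}) and a fixed set of $\lesssim1$ sites. A grain at $i$ thus has mean damage at most $iL^{o(1)}$, so the sites $i\le\ell_0+1$ contribute at most $L^{-1+o(1)}$ to the average. For the other sites, $H=1$ unless $I_{i-1}=1$, and Lemma 6 gives
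\begin{equation}
\av{(H-1)^+}_i\le L^{o(1)}\,t\,\sigma(L)/\sigma(i)^2.\label{eq:site}
\end{equation}
Since $\chi\le3/2$, the average of this over $i$ is $tL^{1-\chi+o(1)}$. Theorem 1 gives the bound $L^{1+o(1)}$ at all times.

For the lower bound put $p_t=\min(1,t/W(L))$. The advance $u[t,0]-u[0,0]$ has mean $t$ at every site. By Lemma 1, whp its increments are $\lesssim\sigma(L)$ and its values are $\lesssim t+W(L)$. So it is positive at $2L/3$ with probability $\gtrsim p_t$. By Lemma 4 there is a fixed $x_0\in[L/3,2L/3]$ where it is $\gtrsim W(L)$ with probability $\gtrsim p_t$. Fix a small $\epsilon>0$ and put
\[
r_1=L^{1-\epsilon},\qquad r=L^{1-3\epsilon/(\chi-1)}.
\]
Let $\mathcal A$ be the event that the advance is $\gtrsim W(L)$ throughout $[x_0-2r_1,x_0+2r_1]$. The bound on increments gives $P(\mathcal A)\gtrsim p_t$.

Take any $j$ with $|j-x_0|\le r_1$, take $S$ as in Lemma 5, and set
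\[
\kappa_*=S\delta_j+\sum_{i=j}^{j+\nu}\delta_i,\qquad V=u[0,\kappa_*]-u[0,0].
\]
If $V$ extends to distance $r_1$ from $j$, Lemma 4 makes it $\gtrsim W(r_1)$ at one of $\lesssim1$ fixed sites. Write $V$ as a sum of kicks, and use Lemma 6 with $n=L/4$, or Eq.~(\ref{eq:green}) if $p_t=1$. By Markov's inequality, this event and $\mathcal A$ occur together with probability
\[
\lesssim p_tSL/W(r_1)\le p_tL^{-\epsilon}.
\]
If $V$ does not extend that far, then $V\lesssim W(r_1)$ by Lemma 1, which is far below the advance on $\mathcal A$. Hence, with probability $\gtrsim p_t$, we have $u[0,\kappa_*]\le u[t,0]$, strictly on $[j,j+\nu]$.

On this event, Lemma 5 and Eq.~(\ref{eq:dipole}) whp supply a level $q<S$ and a site $i\in(j,j+\nu]$ for which $u[t,q\delta_j+\delta_i]$ and $u[t,q\delta_j+\delta_{i-1}]$ differ somewhere by $\gtrsim W(r)$. Moreover
\[
u[0,q\delta_j+\delta_{i-1}]\le u[0,\kappa_*]\le u[t,q\delta_j],
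\]
strictly at $i-1$. For each fixed $q$ and $i$, use the shift symmetry to subtract $q\delta_j+\delta_{i-1}$ from all forces. The last display becomes Eq.~(\ref{eq:free}), and the difference becomes $\phi$. So the probabilities of $H\gtrsim W(r)$, summed over $i\in(j,j+\nu]$, total $\gtrsim p_t/S$. Summing over $j$,
\[
\av{(H-1)^+}\gtrsim\frac{r_1}L\,\frac{p_tW(r)}{\sigma(r)}=p_t\,\frac{r_1r}L.
\]
As $\epsilon$ is arbitrary, this is at least $p_tL^{1-o(1)}$.

Finally, $H=0$ is possible if the extra grain leaves the pile. This requires $I_{i-1}=1$, which on average over $i$ has probability at most $\min(1,tL^{-1+o(1)})$. That is negligible beside $p_tL^{1-o(1)}$, and Theorem 2 follows. $\Box$

Reference \cite{SDC} proposed $\av H=t^{1/\chi}G(t/L^\chi)$, with $G$ constant at small argument. Equation (\ref{eq:growth}) confirms the scaling variable and the saturation value, but gives $G(x)\sim x^{1-1/\chi}$ at the level of exponents. For $\chi=5/4$ this is $x^{1/5}$, which is hard to distinguish from a constant. The earlier argument assigned a damage $L$ to every grain within the typical reach $t^{1/\chi}$ of the avalanches. However, a grain at $i$ has mean damage at most $iL^{o(1)}$. The average is instead dominated by the rare runs, a fraction $t/L^\chi$, in which an avalanche has already crossed into the bulk. Equation (\ref{eq:site}) also covers the choice $i=L/2$ of Ref.~\cite{Gleiser}, and shows that $\av H\to1$ as $L\to\infty$ at fixed $t$.

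In conclusion, one fluctuation scale $\sigma$ fixes the distribution of the damage in the Oslo model, and the mean damage exponent is $\alpha=1$ whatever the form of $\sigma$. Given an avalanche dimension $D>2$, the damage has tail exponent $(D-2)/(D-1)$ and its ensemble average grows linearly in time. We have not proved that $D$ exists or computed its value, and our estimates leave factors $L^{o(1)}$ undetermined. The proofs use the ordering of profiles on a line, and do not extend as they stand to higher dimensions.

\begin{thebibliography}{99}
\bibitem{Frette} V. Frette {\it et al.}, Nature {\bf 379}, 49 (1996).
\bibitem{BTW} P. Bak, C. Tang, and K. Wiesenfeld, Phys. Rev. Lett. {\bf 59}, 381 (1987).
\bibitem{Oslo} K. Christensen {\it et al.}, Phys. Rev. Lett. {\bf 77}, 107 (1996).
\bibitem{PB} M. Paczuski and S. Boettcher, Phys. Rev. Lett. {\bf 77}, 111 (1996).
\bibitem{Pruessner} G. Pruessner, Phys. Rev. E {\bf 67}, 030301 (2003).
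\bibitem{Gleiser} P. M. Gleiser, Physica A {\bf 295}, 311 (2001), as summarized in Ref.~\cite{SDC}.
\bibitem{SDC} M. Stapleton, M. Dingler, and K. Christensen, {\it Sensitivity to initial conditions in self-organized critical systems}, arXiv:cond-mat/0306647.
\bibitem{Dhar} D. Dhar, {\it Steady state and relaxation spectrum of the Oslo rice-pile model}, arXiv:cond-mat/0309490.
\bibitem{GDM} P. Grassberger, D. Dhar, and P. K. Mohanty, {\it The Oslo model, hyperuniformity, and the quenched Edwards-Wilkinson model}, arXiv:1606.02553.
\bibitem{SW} A. Shapira and K. J. Wiese, {\it Anchored advected interfaces, Oslo model, and roughness at depinning}, arXiv:2302.13749.
\bibitem{HJJ} C. Hoffman, T. Johnson, and M. Junge, {\it The density conjecture for activated random walk}, arXiv:2406.01731.
\bibitem{JJM} T. Johnson, M. Junge, and J. Meisel, {\it Stationary activated random walk: regularity, heavy tails, and remixing}, arXiv:2609.31843.
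\bibitem{Middleton} A. A. Middleton, Phys. Rev. Lett. {\bf 68}, 670 (1992).
\bibitem{FLP} A. Fey, L. Levine, and Y. Peres, J. Stat. Phys. {\bf 138}, 143 (2010).
\bibitem{Dhar90} D. Dhar, Phys. Rev. Lett. {\bf 64}, 1613 (1990).
\bibitem{BHS} R. Basu, C. Hoffman, and A. Sly, {\it Nonexistence of bigeodesics in integrable models of last passage percolation}, arXiv:1811.04908.
\bibitem{BSS} R. Basu, V. Sidoravicius, and A. Sly, {\it Rotationally invariant first passage percolation: concentration and scaling relations}, arXiv:2312.14143.
\end{thebibliography}

\end{document}
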